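\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The tailed comb and exponentially many trees\\ that are determined by the spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Almost every tree has a cospectral mate. Koval and Kwan asked whether exponentially many trees are nevertheless determined by the adjacency spectrum (abbreviated DS). We answer this question in the affirmative: there is a constant $c>0$ such that, for all large $n$, at least $e^{cn}$ trees on $n$ vertices are DS. The trees are caterpillars of bounded degree, obtained by adding twin vertices to a graph that we call the \emph{tailed comb}. All but two of their nonzero eigenvalues have nearly the same absolute value. Together with an arithmetic condition, this forces any cospectral graph to be built from stars. The smallest positive eigenvalue then reveals the sizes of the stars, one after the other.

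\medskip\noindent
\textit{Keywords:} Spectra of trees, Cospectral graphs, Spectral characterization, Twin vertices
\end{abstract}

\section{Introduction}

How much of a graph can be recovered from its eigenvalues is one of the oldest questions of spectral graph theory; see the surveys \cite{DH03,DH09}. A graph is \emph{determined by its spectrum} (DS) if every graph with the same adjacency eigenvalues is isomorphic to it. It is conjectured that almost all graphs are DS. Xiang \cite{Xiang} recently proved the version in which the spectrum of the complement is also given, and Van de Berg and Van Werde \cite{BW} have studied the question for sparse random graphs.

Trees are the classical exception, as Schwenk \cite{Schwenk} showed that almost no tree is DS. The number of trees grows exponentially \cite{Otter}, so this leaves room for many DS trees, but few have been found. Examples include the paths \cite{DH03}, the Dynkin diagrams of type $D$ \cite{SHZ} and most T-shape trees \cite{WX}. All families of DS trees of which we are aware depend on a bounded number of parameters, and so contain polynomially many trees of each order.

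For general graphs, the first exponential lower bound is due to Koval and Kwan \cite{KK}. Their examples are built from line graphs and contain many triangles. Among their open problems is the question whether exponentially many \emph{trees} are DS. One obstacle is that the adjacency spectrum does not detect connectivity: a graph that is cospectral to a tree may have a dense part, compensated by isolated vertices.

The present paper takes its approach from Wissing and Van Dam \cite{WD}, who constructed digraphs that are determined up to isomorphism by the Hermitian spectrum. They add twins to a fixed digraph, use a coarse feature of the spectrum to show that every cospectral mate is again such a twin expansion, and then recover the sizes of the twin classes from an eigenvalue. Their coarse feature is the number of negative eigenvalues, which keeps the rank bounded and the family polynomial in size. We need unbounded rank, and use a different feature: the squares of the positive eigenvalues, except for one, lie in a short interval far from zero. We show that this also forces large twin classes.

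Two further ideas have precedents. Koval and Kwan \cite{KK} decode a graph outward from one marked vertex, and they use the divisors of the product of the nonzero eigenvalues. We do both, although by different means. Our decoding step is an integral version of the Lanczos recurrence \cite{Lanczos}, applied to a continued fraction of the kind that Shearer \cite{Shearer} used for caterpillars.

The main results are as follows. In Theorem \ref{thm:class}, we show that a suitable twin expansion of the tailed comb (see Figure \ref{fig}) is the only connected bipartite graph that has its smallest positive eigenvalue and whose nonzero eigenvalues are among its own. These trees are therefore DS, also when isolated vertices are added (Theorem \ref{thm:DS}). In Theorem \ref{thm:main}, we conclude that at least $e^{cn}$ trees of order $n$ are DS for all large $n$. This answers the question of Koval and Kwan, and it is best possible up to the value of $c$.

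\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.9,
  b/.style={circle,draw,fill=black,inner sep=1.8pt},
  w/.style={circle,draw,fill=white,inner sep=1.8pt}]
\draw (2,0)--(10,0);
\foreach \i/\s in {2/-0.5,2/0,2/0.5,3/-0.6,3/-0.2,3/0.2,3/0.6,4/-0.5,4/0,4/0.5,5/-0.6,5/-0.2,5/0.2,5/0.6}
 {\draw (2*\i,0)--(2*\i+\s,1); \node[w] at (2*\i+\s,1) {};}
\foreach \i in {1,...,5} {\node[b] at (2*\i,0) {}; \node at (2*\i,-0.45) {$u_{\i}$};}
\foreach \i in {1,...,4} {\node[w] at (2*\i+1,0) {}; \node at (2*\i+1,-0.45) {$v_{\i}$};}
\end{tikzpicture}
\caption{The twin expansion $T(1,5,6,5,5)$ of a tailed comb.}\label{fig}
\end{figure}

\section{Preliminaries}

We first fix notation and collect the facts that are needed later. For background, see \cite{BH}.

\subsection{Terminology and notation}

Graphs are finite and simple. We write $A$ for the adjacency matrix, and $N(u)$ and $d_u$ for the neighborhood and the degree of a vertex $u$. The indicator vector of a set $S$ is $\one_S$, and $e_u=\one_{\{u\}}$. Vector norms are Euclidean and matrix norms are operator norms. We put
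\[ M=A^2 \quad\text{and}\quad W=A^3. \]
Thus $M_{uw}$ counts the common neighbors of $u$ and $w$, and $W_{uv}=\sum_{w\in N(v)}M_{uw}$ counts the walks of length three from $u$ to $v$.

Let $G$ be bipartite, with color classes $X$ and $Y$ and with $X\times Y$ biadjacency matrix $B$. We denote the column space of $B$ by $U_X\subseteq\R^X$; it is spanned by the vectors $\one_{N(v)}$, $v\in Y$. We put $\Lambda_X=U_X\cap\Z^X$, and define $U_Y$ and $\Lambda_Y$ in the same way. The \emph{determinant} of a lattice is the determinant of the Gram matrix of a basis. A sublattice of index $i$ in $\Lambda$ therefore has determinant $i^2\det\Lambda$. Finally, $\pi(G)$ is the product of the nonzero eigenvalues of $BB^\top$.

\subsection{Known results}

Apart from standard linear algebra, our proofs use only the following fact.

\begin{lemma}[see \cite{BH}]\label{lem:bip}
A graph is bipartite if and only if its spectrum is symmetric about $0$. In that case, its positive eigenvalues are the square roots of the nonzero eigenvalues of $BB^\top$, with the same multiplicities.
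\end{lemma}

The problem that we consider arises from the contrast between the next two results.

\begin{theorem}[\cite{Schwenk}]
The fraction of trees of order $n$ that are DS tends to $0$ as $n\to\infty$.
\end{theorem}

\begin{theorem}[\cite{KK}]
For large $n$, at least $e^{0.01n}$ graphs of order $n$ are DS.
\end{theorem}

\begin{question}[{\cite[Sec.~1.1]{KK}}]\label{q}
Are there exponentially many DS trees?
\end{question}

\subsection{Twins}

Two vertices are \emph{twins} if they have the same neighborhood. As in \cite{WD}, a \emph{twin expansion} of a graph is obtained by replacing each vertex by a nonempty set of twins. Different expansions of one graph can have the same nonzero eigenvalues.

\begin{example}\label{ex:star}
The star $K_{1,ab}$ and the graph $K_{a,b}$ are twin expansions of $K_2$, and both have nonzero eigenvalues $\pm\sqrt{ab}$. Hence the star is cospectral to $K_{a,b}$ together with some isolated vertices.
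\end{example}

This coincidence comes from a factorization of $\pi(G)$. The following lemma will allow us to exclude such coincidences in a much larger graph.

\begin{lemma}\label{lem:lattice}
Let $G$ be a bipartite graph without isolated vertices.
\begin{enumerate}[label=(\roman*)]
\item $\det\Lambda_X$ divides $\pi(G)$.
\item If $\det\Lambda_X=1$, then $U_X=\R^X$.
\item If $v\in Y$ and the members of $C=N(v)$ are pairwise twins, then $|C|$ divides $\det\Lambda_X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let the columns of $P$ form a basis of $\Lambda_X$. Then $B=PR^\top$, where $R$ is an integer matrix with independent columns. The nonzero eigenvalues of $BB^\top$ are the eigenvalues of $(P^\top P)(R^\top R)$, which gives (i).

If $\det P^\top P=1$, then $P$ has exactly one nonzero maximal minor, by the Cauchy--Binet formula. No row of $P$ is zero, so every row belongs to some nonzero maximal minor. Hence $P$ is square, which gives (ii).

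In (iii), every vector of $\Lambda_X$ is constant on $C$, and $\one_C\in\Lambda_X$. So $\Z\one_C$ is an orthogonal direct summand of $\Lambda_X$, and its determinant is $|C|$.
\end{proof}

\section{The tailed comb}

In this section we introduce our trees and locate their eigenvalues.

\subsection{Expansions of the tailed comb}

\begin{definition}
The \emph{tailed comb} is the path $u_1v_1u_2v_2\cdots v_{k-1}u_k$ with one leaf attached to each of $u_2,\ldots,u_k$. Let $t=(t_1,\ldots,t_k)$, where $t_1=1$ and $t_2,\ldots,t_k\geq3$. The tree $T(t)$ is the twin expansion in which the attached leaves are multiplied until each $u_j$ has degree $t_j$.
\end{definition}

The tree $T(t)$ has $1+\sum_jt_j$ vertices. Its only leaf that is adjacent to a vertex of degree $2$ is $u_1$, so distinct vectors $t$ give non-isomorphic trees. For the color class $\{u_1,\ldots,u_k\}$, the matrix $BB^\top$ is
\[
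J=J(t)=\begin{bmatrix} t_1&1&&\\ 1&t_2&\ddots&\\ &\ddots&\ddots&1\\ &&1&t_k\end{bmatrix}.
\]
Not all of these trees are DS.

\begin{example}\label{ex:near}
Let $q\geq5$ be odd. In $K_{2,(q-1)/2}$, attach two leaves to one vertex of a color class of size two. For the resulting graph, $BB^\top$ is a $2\times2$ matrix with trace $q+1$ and determinant $q-1$, just like $J(1,q)$. After adding $(q-3)/2$ isolated vertices, we obtain a cospectral mate of $T(1,q)$. It has two vertices of large degree that are almost twins.
\end{example}

The conditions below are designed to exclude both examples.

\begin{definition}\label{def:adm}
Let $q\geq3$ be an integer and let $Z=(4q^4)^{4q^4}$. The vector $t$ is \emph{$q$-admissible} if $k\geq3$ is odd, $t_1=1$, $t_2,\ldots,t_k\in\{q,q+1\}$, and $\det J(t)$ has no prime divisor that is at most $Z$.
\end{definition}

One should think of $q$ as a large constant, and of $k$ as tending to infinity. From now on, the constants in $O(\cdot)$ never depend on $q$, $t$ or $k$.

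\subsection{The spectra of the expansions}

\begin{lemma}\label{lem:spec}
Let $q$ be large and let $t$ be $q$-admissible. Then $J$ has a simple eigenvalue
\[ \mu=1-q^{-1}+O(q^{-2}), \]
and its other eigenvalues lie in $[q-3,q+3]$. An eigenvector $\varphi$ for $\mu$ has no zero entries. With $\lambda=q-\mu$ and $\delta_j=t_j-q$, we have
\begin{equation}\label{eq:ratio}
-\frac{\varphi_j}{\varphi_{j-1}}=\frac1\lambda-\frac{\delta_j}{\lambda^2}+\frac{\delta_j^2+1}{\lambda^3}+O(q^{-4})\qquad(2\leq j<k).
\end{equation}
\end{lemma}
\begin{proof}
By Gershgorin's theorem, exactly one eigenvalue $\mu$ lies in $[0,2]$, and the others lie in $[q-2,q+3]$. Put $\rho_{k+1}=0$ and
\[ \rho_j=\frac{1}{\lambda+\delta_j-\rho_{j+1}}\qquad (j=k,\ldots,2). \]
By downward induction $0<\rho_j<1$, so $\rho_j=\lambda^{-1}+O(q^{-2})$. Rows $k,\ldots,2$ of $J\varphi=\mu\varphi$ give $\varphi_j=-\rho_j\varphi_{j-1}$. Hence no entry of $\varphi$ vanishes, and the first row gives $\mu=1-\rho_2$. For $j<k$, expanding the formula for $\rho_j$ with $\rho_{j+1}=\lambda^{-1}+O(q^{-2})$ gives \eqref{eq:ratio}.
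\end{proof}

\section{Classification of graphs with one small positive eigenvalue}

We now determine the connected graphs that can account for the eigenvalue $\sqrt\mu$. The main result of this section is the following.

\begin{theorem}\label{thm:class}
There is a $q_0$ such that the following holds for all $q\geq q_0$ and all $q$-admissible $t$. Let $G$ be a connected bipartite graph that has the eigenvalue $\sqrt\mu$, and whose nonzero eigenvalues form a submultiset of those of $T(t)$. Then $G\cong T(t)$.
\end{theorem}

The proof takes several steps. Lemma \ref{lem:decode} shows that $J$ can be recovered from one short integer vector on which $M$ is small. Lemmas \ref{lem:thin} to \ref{lem:near} show that $G$ has vertices of large degree, and that these come in small classes of near twins. Proposition \ref{prop:centre} reduces each class to a single vertex. We then locate the tail.

Throughout the section, $G$ is as in the theorem, with color classes $X$ and $Y$. Every statement about $X$ also holds for $Y$. Some statements involve a fixed parameter $K$ or $\varepsilon$. The constants in $O(\cdot)$ may depend on that parameter, but not on $G$, and each statement is made for all $q$ above a threshold that depends only on the parameter. In the end, only finitely many absolute values of the parameters are used.

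Let $\theta=\sqrt\mu$, and let $x$ be an eigenvector of $A$ for $\theta$. Its restrictions $x_X$ and $x_Y$ have equal norms, and we scale them to be unit vectors. On $U_X$, which has dimension at most $k$, the matrix $M$ has the eigenvector $x_X$ with eigenvalue $\mu$, and its other eigenvalues lie in $[q-3,q+3]$. For $g\in U_X$, write $g'=g-\ip gx x_X$. Then
\begin{equation}\label{eq:basic}
\begin{gathered}
\|(M-qI)g\|\leq q|\ip gx|+3\|g\|,\\
\ip g{Mg}\geq(q-3)\|g'\|^2,\qquad \|Mg\|\geq(q-3)\|g'\|.
\end{gathered}
\end{equation}
Since $d_u=M_{uu}$, all degrees are at most $q+3$.

Let $E$ be the sum of $\vartheta(\vartheta^2-q)P_\vartheta$ over the eigenvalues $\vartheta\notin\{0,\pm\theta\}$ of $A$, where $P_\vartheta$ is the spectral projection. The spectral decomposition of $A^3-qA$ gives
\begin{equation}\label{eq:W}
W_{uv}=qA_{uv}-\tau x_ux_v+E_{uv}\qquad\text{for $u,v$ in different color classes,}
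\end{equation}
where $\tau=\theta(q-\mu)=q-\frac32+O(q^{-1})$. Writing $E$ with zero, one or two explicit factors $A$, we find
\begin{equation}\label{eq:E}
\|E\|\leq3\sqrt{q+3},\qquad \|Ee_u\|\leq3\sqrt{d_u},\qquad |E_{uv}|\leq3\sqrt{\frac{d_ud_v}{q-3}}.
\end{equation}

Lastly, the nonzero eigenvalues of $BB^\top$ are the roots of a monic integer polynomial that divides the characteristic polynomial of $J$. So $\pi(G)$ divides $\det J$, and Lemma \ref{lem:lattice}(i) shows that
\begin{equation}\label{eq:rough}
\text{neither $\pi(G)$ nor $\det\Lambda_X$ has a divisor in $[2,Z]$.}
\end{equation}

\begin{lemma}\label{lem:decode}
Fix $K\geq1$. Suppose that $0\neq y\in\Lambda_X$, $\|y\|\leq K$ and $\|My\|\leq K$. Then $U_X$ has an orthogonal basis $y_1,\ldots,y_k\in\Lambda_X$, with $\|y_j\|=\|y\|$ for all $j$, in which $M$ has the matrix $J$.
\end{lemma}
\begin{proof}
Let $s=\|y\|^2$. Put $y_0=0$, $y_1=y$ and $y_{j+1}=(M-t_jI)y_j-y_{j-1}$ for $1\leq j<k$. These vectors lie in $\Lambda_X$. The numbers $\alpha_j=\ip{y_j}x$ satisfy the same recurrence as the entries of $\varphi$, so $\alpha_j=\alpha_1\varphi_j/\varphi_1$.

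By \eqref{eq:basic}, $\|y'\|=O(q^{-1})$, so $|\alpha_1|\geq\frac12$. A unit vector $g\in U_X$ that is orthogonal to $y$ therefore has $\ip gx=O(q^{-1})$, and so
\begin{equation}\label{eq:comp}
q-4\leq\ip g{Mg}\leq q+4.
\end{equation}

Let $j\geq2$, and suppose that $y_1,\ldots,y_{j-1}$ are pairwise orthogonal, with squared norm $s$. Let $V_j$ be their orthogonal complement in $U_X$, and let $M_j$ be the compression of $M$ to $V_j$. By \eqref{eq:comp}, $\|M_j-qI\|\leq4$. Let $r$ and $\xi$ be the projections of $My_{j-1}$ and $x_X$ onto $V_j$. The vectors $My_i$ with $i<j-1$ are orthogonal to $V_j$. Projecting $Mx_X=\mu x_X$ onto $V_j$ thus gives $(M_j-\mu I)\xi=-\alpha_{j-1}r/s$, and hence
\begin{equation}\label{eq:res}
\ip rx=-\frac{\alpha_{j-1}}{s}\,\ip r{(M_j-\mu I)^{-1}r}.
\end{equation}

First take $j=2$, and write $My=\beta y+r$. Then $\mu\alpha_1=\beta\alpha_1+\ip rx$, so \eqref{eq:res} gives
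\[ \mu=\beta-\frac{\|r\|^2}{sq}+O(q^{-2}). \]
We compare this with $\mu=1-q^{-1}+O(q^{-2})$. Since $s\beta$ is an integer and $s\leq K^2$, we must have $\beta=1$. Then $r=y_2$ is an integer vector with $\|r\|^2=s+O(q^{-1})$. So $y_2$ is orthogonal to $y_1$ and has squared norm $s$.

Next let $2\leq j<k$, and suppose that $y_1,\ldots,y_j$ are pairwise orthogonal, with squared norm $s$. Now $r=y_j$. For $i<j$, the inner product $\ip{My_j}{y_i}=\ip{y_j}{My_i}$ is $s$ if $i=j-1$, and $0$ otherwise. So $M_jy_j=My_j-y_{j-1}$. This shows that $y_{j+1}\in V_j$, and that
\[ h=(M_j-qI)y_j=\delta_jy_j+y_{j+1} \]
is an integer vector of norm at most $4\sqrt s$. Expanding $(M_j-\mu I)^{-1}$ in \eqref{eq:res} as a geometric series, we obtain
\[
-s\,\frac{\varphi_j}{\varphi_{j-1}}=\frac s\lambda-\frac{\ip{y_j}h}{\lambda^2}+\frac{\|h\|^2}{\lambda^3}+O(q^{-4}).
\]
The numerators are bounded integers. Comparison with \eqref{eq:ratio} gives first $\ip{y_j}h=s\delta_j$, and then $\|h\|^2=s(\delta_j^2+1)$. That is, $y_{j+1}$ is orthogonal to $y_j$ and has squared norm $s$.

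By induction, $y_1,\ldots,y_k$ are pairwise orthogonal with squared norm $s$. They form a basis of $U_X$, as $\dim U_X\leq k$. The matrix of $M$ in this basis is symmetric, so it agrees with $J$ except possibly in the last diagonal entry. It has all $k$ eigenvalues of $J$, so the traces agree as well.
\end{proof}

It remains to find such a vector $y$. In $T(t)$, we could take $y=e_{u_1}$, and the edge $u_1v_1$ stands out because both of its ends have small degree. We call an edge $uv$ of $G$ \emph{thin} if $d_ud_v\leq q/100$.

\begin{lemma}\label{lem:thin}
If $uv$ is thin, then $x_ux_v\geq0.98$, and so $x_u^2,x_v^2\geq0.96$. In particular, $G$ has at most one thin edge.
\end{lemma}
\begin{proof}
We have $W_{uv}\leq d_ud_v\leq q/100$, and $|E_{uv}|\leq1$ by \eqref{eq:E}. So \eqref{eq:W} gives $\tau x_ux_v\geq0.99q-1$. The claims follow, since $\tau<q$ and $x_X$, $x_Y$ are unit vectors.
\end{proof}

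Where $x$ is small, \eqref{eq:W} says that there are few walks of length three between non-adjacent vertices. This forces twins, and the twins in turn force large degrees.

\begin{lemma}\label{lem:large}
All but at most $3q^4$ vertices of $G$ lie within distance three of a vertex of degree at least $q/6400$.
\end{lemma}
\begin{proof}
Call $w$ \emph{quiet} if $|x_w|\leq1/q$. At most $2q^2$ vertices are not quiet. So all but $3q^4$ vertices $u$ have only quiet vertices within distance two. Fix such a $u$. A quiet vertex lies on no thin edge, so if some vertex within distance two of $u$ has degree below $64$, then its neighbors have degree above $q/6400$. We may therefore assume that all these vertices have degree at least $64$.

For quiet $w$, \eqref{eq:W} and \eqref{eq:E} give
\begin{equation}\label{eq:quiet}
\sum_{v\notin N(w)}W_{wv}^2\leq\big(1+3\sqrt{d_w}\big)^2\leq16d_w.
\end{equation}
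Let $F$ be the set of vertices at distance two from $u$ that are not twins of $u$. It is nonempty: otherwise $G$ would be complete bipartite, and $\mu$ would be an integer.

Let $w\in F$ and $m=M_{uw}$. We have $W_{uv}\geq m$ for $v\in N(w)\setminus N(u)$, and likewise with $u$ and $w$ exchanged. By \eqref{eq:quiet},
\begin{equation}\label{eq:pair}
m^2(d_w-m)\leq16d_u\quad\text{and}\quad m^2(d_u-m)\leq16d_w.
\end{equation}
Put $D=d_u+d_w-2m\geq1$. Adding the inequalities gives $m^2D\leq16(D+2m)\leq16(2m+1)D$, so $m\leq32$. In particular, every $w\in F$ has a neighbor outside $N(u)$. Since $W_{uv}^2\geq\sum_{w\in N(v)}M_{uw}^2$, it follows from \eqref{eq:quiet} that $\sum_{w\in F}M_{uw}^2\leq16d_u$.

Let $a$ be the number of twins of $u$, including $u$. Applying \eqref{eq:basic} to $g=\one_{N(u)}$, we get
\[
(q-4)d_u\leq(q-3)(d_u-\mu x_u^2)\leq\sum_wM_{uw}^2\leq ad_u^2+16d_u .
\]
So $ad_u\geq q-20$. Finally, take any $w\in F$. By \eqref{eq:pair}, $d_w\leq16d_u+32\leq17d_u$. At least $d_u/2$ vertices $v$ lie in $N(u)\setminus N(w)$, and each has $W_{wv}\geq a$. By \eqref{eq:quiet}, $a^2d_u/2\leq16\cdot17d_u$. Hence $a\leq23$ and $d_u\geq(q-20)/23$.
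\end{proof}

For vertices of large degree, no assumption on $x$ is needed. For $u\in X$, define
\[ C(u)=\{w\in X:\ M_{uw}\geq d_u/2\}. \]

\begin{lemma}\label{lem:near}
Fix $\varepsilon>0$, and let $u\in X$ have degree at least $\varepsilon q$. Then $C=C(u)$ has $O(1)$ elements, and the following hold.
\begin{enumerate}[label=(\roman*)]
\item All but $O(1)$ of the vertices with a neighbor in $C$ have neighborhood exactly $C$.
\item Every vertex with a neighbor in $C$ has degree $O(1)$.
\item $\|(M-qI)\one_C\|=O(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $S=N(u)$ and $d=d_u$. For $w\in X$, write $m_w=M_{uw}$ and $S_w=S\setminus N(w)$. From $|C|d^2/4\leq\sum_wm_w^2\leq(q+3)d$, we get $|C|=O(1)$. Every $v\in S_w$ has $W_{wv}\geq m_w$, so \eqref{eq:W} gives
\begin{equation}\label{eq:test}
m_w|S_w|\leq q|x_w|\,\Big|\sum_{v\in S_w}x_v\Big|+\Big|\sum_{v\in S_w}E_{wv}\Big|.
\end{equation}
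By Cauchy--Schwarz and \eqref{eq:E}, the right-hand side is $O(q\sqrt{|S_w|})$. Hence $|S_w|=O(1)$ for $w\in C$.

Now let $w\notin C$ with $m_w\geq1$, so that $|S_w|\geq d/2$. We write each sum in \eqref{eq:test} as a sum over $S$ minus a sum over $m_w$ vertices. As $\sum_{v\in S}x_v=\theta x_u$, this gives
\[
\tfrac12 m_wd\leq 2q|x_w|\sqrt{m_w}+|(E\one_S)_w|+3\sqrt{(q+3)m_w}.
\]
For large $q$, the last term is at most $m_wd/4$. Therefore
\[ \tfrac14\sqrt{m_w}\,d\leq2q|x_w|+|(E\one_S)_w|. \]
We square this and sum over $w$. Since $\|E\one_S\|^2\leq9(q+3)d=O(q^2)$, we find that $\sum_{w\notin C}m_w=O(1)$. This sum is the number of edges between $S$ and $X\setminus C$.

We conclude that the number $b$ of vertices with neighborhood exactly $C$ is $d-O(1)$. These vertices are twins, so $x$ takes a common value $\eta$ on them. From $\sum_{v\in S}x_v=\theta x_u$ we get $b\eta=O(1)$, so $\eta=O(q^{-1})$. Now $\one_C\in U_X$ and $\ip{\one_C}x=\theta\eta$, and (iii) follows from \eqref{eq:basic}.

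For $w\in C$, statement (iii) gives
\[
b|C|+\sum_{v\in N(w),\ N(v)\neq C}|N(v)\cap C|=(M\one_C)_w=q+O(1).
\]
For $w=u$, the sum on the left is $O(1)$, so $b|C|=q+O(1)$. The sum is then $O(1)$ for every $w\in C$, which proves (i). Outside $C$, the entries of $M\one_C$ are nonnegative integers whose squares have sum $O(1)$. So only $O(1)$ vertices outside $C$ have a common neighbor with a member of $C$, which proves (ii).
\end{proof}

Two sets $C(u)$ as in the lemma are equal or disjoint. Indeed, a common member has degree at least $\varepsilon q/2$, so by (i) it has a neighbor whose neighborhood equals both sets. We call these sets \emph{classes}. Examples \ref{ex:star} and \ref{ex:near} show how a class with several members can arise, and admissibility rules out both possibilities.

\begin{proposition}\label{prop:centre}
Fix $\varepsilon>0$. If $u\in X$ has degree at least $\varepsilon q$, then $C(u)=\{u\}$.
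\end{proposition}
\begin{proof}
Let $C=C(u)$. If its members are pairwise twins, then $|C|$ divides $\det\Lambda_X$ by Lemma \ref{lem:lattice}(iii), and $|C|=1$ by \eqref{eq:rough}.

Suppose, for a contradiction, that $a,b\in C$ are not twins, and put $z=A(e_a-e_b)$. By Lemma \ref{lem:near}, $z$ is a nonzero vector of $\Lambda_Y$ that is supported on $O(1)$ vertices, each of degree $O(1)$. So $\|Az\|=O(1)$, and \eqref{eq:basic} gives $\|z'\|^2=O(q^{-1})$. Hence $\theta|x_a-x_b|=|\ip zx|\geq0.9$, and one of $x_a^2$, $x_b^2$ is at least $0.2$. By Lemma \ref{lem:thin}, no vertex of $X\setminus C$ lies on a thin edge. It follows that each of the $O(1)$ vertices in the support of $Az$ has degree at least $\varepsilon'q$, where $\varepsilon'>0$ depends only on $\varepsilon$.

Let $C_1,\ldots,C_p$ be the distinct classes of these vertices. Since $(Az)_a-(Az)_b=\|z\|^2\neq0$, one of them is $C$. Define
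\[
y=|C_1|\cdots|C_p|\,\Big(Az-\sum_{i=1}^p\frac{\ip{Az}{\one_{C_i}}}{|C_i|}\,\one_{C_i}\Big).
\]
Each $\one_{C_i}$ lies in $U_X$, so $y\in\Lambda_X$. Moreover, $y_a\neq y_b$ and $\|y\|=O(1)$. The vector $y$ is supported on the classes and sums to zero on each. By Lemma \ref{lem:near}, $Ay$ is therefore supported on $O(1)$ vertices of degree $O(1)$, and so $\|My\|=O(1)$.

By Lemma \ref{lem:decode}, $\Lambda_X$ has a sublattice of finite index with determinant $\|y\|^{2k}$. Every prime divisor of $\det\Lambda_X$ thus divides $\|y\|^2\leq Z$. So $\det\Lambda_X=1$ by \eqref{eq:rough}, and $U_X=\R^X$ by Lemma \ref{lem:lattice}(ii).

In particular, $e_a-e_b\in\Lambda_X$, and $M(e_a-e_b)=Az$ has norm $O(1)$. A second application of Lemma \ref{lem:decode} gives a sublattice of finite index with determinant $2^k$. As $\det\Lambda_X=1$, the number $2^k$ is a square. This is impossible, since $k$ is odd.
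\end{proof}

We call a vertex of degree at least $q/2$ a \emph{center}. Lemma \ref{lem:near} and Proposition \ref{prop:centre}, with $\varepsilon=\frac12$, give an absolute constant $K_1$ such that every center $u\in X$ has the following properties:
\begin{itemize}
\item it is adjacent to a leaf, so that $e_u\in U_X$;
\item its neighbors have degree at most $K_1$;
\item $\|(M-qI)e_u\|\leq K_1$.
\end{itemize}
We apply the same two results with $\varepsilon_1=\min\{1/6400,\,1/(100K_1)\}$. They show that every vertex of degree at least $\varepsilon_1q$ has degree $q+O(1)$, and is therefore a center. We can now prove the theorem.

\begin{proof}[Proof of Theorem \ref{thm:class}]
Suppose first that $G$ has no center. By Lemma \ref{lem:large}, it has at most $3q^4$ vertices. Then $\pi(G)\leq(q+3)^{3q^4}\leq Z$, and $\pi(G)=1$ by \eqref{eq:rough}. But $\pi(G)$ is either $\mu<1$ or at least $\mu(q-3)>1$. So $G$ has a center, say in $X$.

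Let $X_0$ be the set of centers in $X$, and let $Y_0$ be the set of their neighbors. If $X_0=X$, then every row of the integer matrix $BB^\top-qI$ has absolute sum at most $K_1^2$, which contradicts the presence of the eigenvalue $\mu$. So $X_0\neq X$. As $G$ is connected, some edge leaves $X_0\cup Y_0$. Such an edge joins a vertex $v\in Y_0$ to a vertex $w\in X\setminus X_0$. Here $d_v\leq K_1$ and $d_w<\varepsilon_1q$, so the edge is thin. By Lemma \ref{lem:thin}, $vw$ is the only edge that leaves $X_0\cup Y_0$. The other neighbors of $v$ are therefore centers, and there is at least one of them. Subtracting their unit vectors from $\one_{N(v)}$, we obtain
\begin{equation}\label{eq:tail}
e_w\in U_X\quad\text{and}\quad 2\leq d_v\leq K_1.
\end{equation}

We claim that $Y$ contains no center. If it does, then the same argument applies with $X$ and $Y$ exchanged, and it yields the same thin edge. So also $e_v\in U_Y$ and $2\leq d_w\leq K_1$. Since $e_w\in U_X$, we have
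\[ d_w=\ip{e_w}{Me_w}=\mu x_w^2+(q+O(1))(1-x_w^2). \]
Hence $x_w^2=1-(d_w-1)/q+O(q^{-2})$, and similarly for $x_v^2$. By Lemma \ref{lem:thin}, $x_wx_v$ is positive, so
\[ x_wx_v=1-\frac{d_w+d_v-2}{2q}+O(q^{-2}). \]
We substitute this and $\tau=q-\frac32+O(q^{-1})$ in \eqref{eq:W}. Using \eqref{eq:E}, we find
\[ W_{wv}=\tfrac12(d_w+d_v+1)+O(q^{-1/2}). \]
On the other hand, there are $d_w+d_v-1$ walks of length three from $w$ to $v$ that immediately retrace an edge. So $d_w+d_v\leq3$, a contradiction. This proves the claim.

All vertices of degree at least $q/6400$ thus lie in $X_0$. A vertex outside $X_0\cup Y_0$ that is within distance three of $X_0$ is $w$ or a neighbor of $w$. By Lemma \ref{lem:large}, it follows that $|X\setminus X_0|\leq3q^4+q+4\leq4q^4$. Now $\Lambda_X$ is the orthogonal direct sum of $\Z^{X_0}$ and a lattice $\Lambda'$ that is supported on $X\setminus X_0$. The restrictions of the columns of $B$ to $X\setminus X_0$ lie in $\Lambda'$ and span its real span. So $\Lambda'$ has a sublattice of finite index with a basis of $(0,1)$-vectors, and Hadamard's inequality gives $\det\Lambda_X=\det\Lambda'\leq Z$. By \eqref{eq:rough} and Lemma \ref{lem:lattice}(ii), we conclude that $U_X=\R^X$.

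Every $u\in X\setminus\{w\}$ has $x_u^2\leq0.04$, by Lemma \ref{lem:thin}. Applying \eqref{eq:basic} to $e_u$ gives $d_u\geq0.96(q-3)$, so $u$ is a center. A neighbor of $w$ other than $v$ does not lie in $Y_0$, so it would be a leaf, and it would give a second thin edge. Hence $d_w=1$.

Finally, $Me_w=\one_{N(v)}$ has bounded norm by \eqref{eq:tail}, so Lemma \ref{lem:decode} applies to $y=e_w$. The vectors $y_j$ are integer vectors of norm $1$, so they are the unit vectors of $\R^X$ up to sign. As $BB^\top$ is nonnegative, it equals $J$ for a suitable ordering of $X$. Thus the $j$th vertex of $X$ has degree $t_j$, consecutive vertices have exactly one common neighbor, and other pairs have none. That is, $G\cong T(t)$.
\end{proof}

\section{An exponentially large family of DS trees}

We now return to graphs that need not be connected. Isolated vertices, which account for the mates in Examples \ref{ex:star} and \ref{ex:near}, no longer cause any trouble.

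\begin{theorem}\label{thm:DS}
Let $q\geq q_0$ and let $t$ be $q$-admissible. Then $T(t)$, together with any number of isolated vertices, is DS.
\end{theorem}
\begin{proof}
A cospectral graph is bipartite by Lemma \ref{lem:bip}, and one of its components has the eigenvalue $\sqrt\mu$. By Theorem \ref{thm:class}, this component is $T(t)$. All remaining eigenvalues are zero, so the remaining vertices are isolated.
\end{proof}

It remains to show that there are many admissible vectors, for every large order.

\begin{lemma}\label{lem:count}
For every $q\geq3$, there is a $c>0$ such that, for all large $n$, at least $e^{cn}$ vectors $t$ are $q$-admissible and satisfy $1+\sum_jt_j=n$.
\end{lemma}
\begin{proof}
Let $Q$ be the product of the primes up to $Z$. The leading principal minors $D_j$ of $J(t)$ satisfy $D_0=D_1=1$ and
\[
\begin{bmatrix}D_j\\D_{j-1}\end{bmatrix}=R_{t_j}\begin{bmatrix}D_{j-1}\\D_{j-2}\end{bmatrix},
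\qquad\text{where }R_a=\begin{bmatrix}a&-1\\1&0\end{bmatrix}.
\]
Since $R_q$ is invertible modulo $Q$, there is an even $h>0$ with $R_q^h\equiv I\pmod Q$. Consider the two blocks $(q,q,\ldots,q)$ and $(q+1,q,\ldots,q)$ of length $h$. Modulo $Q$, they act as the matrices
\[
R_q^h\equiv I\quad\text{and}\quad R_q^{h-1}R_{q+1}\equiv R_q^{-1}R_{q+1}=\begin{bmatrix}1&0\\-1&1\end{bmatrix},
\]
and both preserve the first coordinate. Let $t$ consist of $t_1=1$ followed by $m\geq1$ such blocks. Then $\det J(t)\equiv1\pmod Q$ and $k=1+mh$ is odd, so $t$ is admissible. If $\ell$ of the blocks are of the second kind, then $1+\sum_jt_j=2+mhq+\ell$.

Given $n$, take $m=\lfloor(n-2)/(hq+\frac12)\rfloor$ and $\ell=n-2-mhq$. Then $m/2\leq\ell\leq m/2+hq+1$. For large $n$, the number of arrangements of the blocks is $\binom m\ell\geq2^{m/2}\geq2^{n/(4hq)}$.
\end{proof}

Distinct vectors give non-isomorphic trees. So Theorem \ref{thm:DS} and Lemma \ref{lem:count} together answer Question \ref{q}.

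\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that, for all sufficiently large $n$, at least $e^{cn}$ pairwise non-isomorphic trees of order $n$ are determined by the adjacency spectrum. More precisely, for every sufficiently large $\Delta$, this holds for caterpillars of maximum degree $\Delta$, with $c$ and the threshold for $n$ depending on $\Delta$.
\end{theorem}
\begin{proof}
Take $q=\Delta-1\geq q_0$. The trees from the proof of Lemma \ref{lem:count} are caterpillars of maximum degree $q+1$, and they are DS by Theorem \ref{thm:DS}.
\end{proof}

\section{Closing remarks regarding the rate of growth}

There are $e^{O(n)}$ trees of order $n$ \cite{Otter}, so Theorem \ref{thm:main} shows that the number of DS trees of order $n$ is $e^{\Theta(n)}$. It says little about the constant in the exponent. We have not computed $q_0$, and our value of $c$ is extremely small, far below the value $0.01$ that is obtained for general graphs in \cite{KK}. The true rate of growth remains open.

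The proofs of Lemmas \ref{lem:large} and \ref{lem:near} count walks, and they rely on the fact that walks do not cancel. They therefore do not apply to the Hermitian adjacency matrix of a digraph. It would be interesting to know whether exponentially many trees are determined by the Hermitian spectrum up to switching equivalence.

\end{document}
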